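\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bbm,hyperref}
\usepackage[margin=3cm]{geometry}

\title{Relative Serre Duality for Bruhat Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\k}{\mathbbm{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\id}{id}
\newcommand{\gHom}{\Hom^{\bullet}}
\newcommand{\uHom}{\underline{\Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
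\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
Sandvik proved that, for a finite Coxeter group, the two adjoints of parabolic induction of Hecke categories differ by the relative full twist. We replace the parabolic subgroup by an arbitrary lower ideal $X$ in the Bruhat order and find the exact range of this duality. For every realization of a finite Coxeter group, the adjoints differ by a two-sided convolution if and only if $X=W_IW_J$ with $I\cap J=\varnothing$. For reflection faithful realizations in characteristic zero, we determine in every Coxeter group of finite rank when they differ by any autoequivalence. The only further examples in finite type come from lower intervals in dihedral groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Supports in the Hecke Category}

Fix a Coxeter system $(W,S)$ with $S$ finite. Fix also a realization $\h$, satisfying \cite[Assumption 3.5]{Abe21}, over a noetherian domain $\k$ of finite global dimension. We write $\A$ for Abe's category of Bott--Samelson bimodules over $R=\operatorname{Sym}(\h^*)$ \cite{Abe19}. Its bounded homotopy category $\D=K^b\A$ is the mixed derived category of \cite{ARV}, with product $\star$ and grading shift $(1)$.

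A subset $X\subseteq W$ is \emph{closed} if it is a lower ideal in the Bruhat order. The objects supported on $X$ form a subcategory $\D_X$. For a Weyl group, it models sheaves on a union of Schubert varieties. The inclusion $i_*:\D_X\to\D$ has a left adjoint $i^*$ and a right adjoint $i^!$. When $X$ is a standard parabolic subgroup $W_I$, the functor $i_*$ is parabolic induction.

\subsection{Relative Serre Duality}

For finite $W$, let $\FT_W$ be the Rouquier complex of the full twist, and put $\FT_{W,I}=\FT_{W_I}^{-1}\star\FT_W$. Sandvik \cite[Theorem 3.1]{San} proved that
\begin{equation}\label{eq:san}
i^*(\FT_{W,I}\star-)\cong i^!\cong i^*(-\star\FT_{W,I})\qquad\text{for }X=W_I .
\end{equation}
The related results known to us are the following.
\begin{enumerate}
\item Gorsky, Hogancamp, Mellit, and Nakagane \cite{GHMN} conjectured \eqref{eq:san} and proved it for $S_r\subseteq S_n$. It refines the description of the Serre functor of category $\cO$ in \cite{BBM,MS}.
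\item Ho and P.~Li \cite{HL} treated Weyl groups, and C.~Li \cite{Li} treated dihedral groups. Eteve \cite{Ete} has since given a version of \cite{HL} with more general coefficients.
\item Elias and Hogancamp \cite{EH} showed that $\FT_W$ is central when $W$ has no parabolic subgroup of type $H_3$.
\end{enumerate}
The relative dualities in this list all concern parabolic subgroups. Our first theorem treats every closed subset, under the same hypotheses as \cite{San}.

\begin{theorem}\label{thm:A}
Assume that $W$ is finite, and let $X\subseteq W$ be closed and nonempty.
\begin{enumerate}
\item The functor $\FT_X=i^*(\FT_W\star\, i_*-)$ is an autoequivalence of $\D_X$, and
\[i^*(\FT_W\star-)\cong\FT_X\circ\, i^!.\]
\item If $X=W_IW_J$ for disjoint subsets $I,J\subseteq S$, then
\[i^*(\FT_{W,I}\star-\star\FT_{W_J}^{-1})\cong i^!.\]
\item Conversely, if $i^*(\K\star-\star\K')\cong i^!$ for some $\K,\K'\in\D$, then $X$ is as in (2).
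\end{enumerate}
\end{theorem}

The case $J=\varnothing$ of (2) is the first isomorphism in \eqref{eq:san}. For $W=S_4$, part (2) covers $18$ of the $24$ Schubert varieties, of which $8$ are parabolic.

One may ask whether more subsets appear when the twist need not be a convolution. By an \emph{autoequivalence} we mean a $\k$-linear triangulated autoequivalence commuting with $(1)$. We do not require it to be $R$-linear. A \emph{relative Serre functor for $X$} is an autoequivalence $\Phi$ of $\D$ with $i^*\Phi\cong i^!$.

\begin{theorem}\label{thm:B}
Assume that $\k$ is a field of characteristic zero and that $\h$ is reflection faithful. Let $W=\prod_cW_c$ be the decomposition into irreducible factors, which may be infinite. A nonempty closed subset $X$ has a relative Serre functor if and only if $X=\prod_cX_c$, where each $X_c\subseteq W_c$ is of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
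\item $X_c=W_c$;
\item $W_c$ is finite and $X_c=W_IW_J$ with $I\cap J=\varnothing$;
\item $W_c$ is a finite dihedral group and $X_c=\{x:x\le w\}$ for some $w$.
\end{enumerate}
\end{theorem}

For $W$ of type $I_2(m)$ and $3\le\ell(w)<m$, a relative Serre functor therefore exists, but by Theorem \ref{thm:A}(3) it is not a two-sided convolution. We do not classify relative Serre functors for other realizations.

The proofs draw on earlier work as follows.
\begin{enumerate}
\item Theorem \ref{thm:A}(1) follows from the argument on kernels in \cite{HL,San}, in line with the theory of Serre functors in \cite{BK}. Part (2) also uses \eqref{eq:san} for $I=\varnothing$ and a variant of the lifting lemma of \cite{EH}.
\item The converse statements come from expanding the Euler form at $v=1$. An autoequivalence yields a weighting of the Bruhat graph which commutes with the adjacency matrix, and we determine all such weightings in irreducible finite type of rank at least three. The resulting condition strengthens the regularity condition in the Carrell--Peterson criterion \cite{Car}.
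\item The dihedral functors are composites of tilting mutations, of the kind studied by Hu and Xi \cite{HX}. We compare them with $\FT_X$ using a helix in the sense of Bondal \cite{Bon}.
\end{enumerate}

\section{Hecke Categories}

\subsection{Standard and Costandard Objects}

We put $\gHom(\F,\G)=\bigoplus_n\Hom(\F,\G(n))$. This is $H^0$ of a bounded complex $\uHom(\F,\G)$ of graded $R$-bimodules. Angle brackets denote the triangulated subcategory generated by the given objects and their grading shifts. All functors and natural isomorphisms that we construct commute with $(1)$.

We use the following facts from \cite{Abe19}, \cite[\S6]{ARV}, and \cite[\S2]{San}.
\begin{enumerate}[label=(H\arabic*)]
\item For $B,B'\in\A$, double leaves give a finite basis of $\gHom(B,B')$, which is free both as a left and as a right $R$-module. The category $\D$ is rigid. The duality $\F\mapsto\F^\vee$ reverses Bott--Samelson words.
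\item For $s\in S$ we have $\Delta_s=[B_s\to R(1)]$ and $\nabla_s=[R(-1)\to B_s]$, with $B_s$ in degree $0$. These objects are mutually inverse. Their products along a reduced word for $x$ are $\Delta_x$ and $\nabla_x$.
\item The module $\gHom(\Delta_x,\nabla_y[n])$ is $R$ if $x=y$ and $n=0$, and is zero otherwise. On $\Delta_x$ and $\nabla_x$, the left action of $f\in R$ equals the right action of $x^{-1}(f)$.
\item For $X$ closed, $\D_X=\langle\Delta_x:x\in X\rangle=\langle\nabla_x:x\in X\rangle$. It is also generated by the Bott--Samelson bimodules of reduced words of elements of $X$.
\end{enumerate}
By (H3) and (H4), $\D$ has two semiorthogonal decompositions with $\D_X$ as a term. Hence $i^*$ and $i^!$ exist even for infinite $X$, and
\[\ker i^*=\langle\Delta_u:u\notin X\rangle,\qquad\ker i^!=\langle\nabla_u:u\notin X\rangle.\]

\begin{lemma}\label{lem:ker}
If a triangulated functor $\Phi:\D\to\D$ sends $\ker i^!$ into $\ker i^*$, then $i^*\Phi\cong(i^*\Phi i_*)\circ i^!$.
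\end{lemma}
\begin{proof}
The cone of the counit $i_*i^!\F\to\F$ lies in $\ker i^!$, so $i^*\Phi$ inverts the counit.
\end{proof}

\subsection{Lifting Natural Isomorphisms}

Let $\B\subseteq\A$ be a full additive subcategory, stable under grading shifts, with $K^b\B=\D_X$. When $\k$ is a field, we allow $\B$ to lie in the idempotent completion of $\A$, whose homotopy category is again $\D$.

A complex $M$ of graded $\B$-bimodules extends to bounded complexes by totalization. We call $M$ a \emph{model} for $\Theta:\D_X\to\D$ if $\gHom(\Theta\F,\G)\cong H^0M(\F,\G)$ naturally in $\F,\G\in\D_X$. The functor $\K\star-\star\K'$ has the model $\uHom(\K\star-\star\K',-)$. Over a field, a \emph{standard} functor is the derived tensor product with a complex of graded bimodules. It has a model given by derived $\Hom$ from that complex.

\begin{lemma}\label{lem:lift}
Suppose that $\Theta_1,\Theta_2:\D_X\to\D$ have models. Suppose that, for $B,B'\in\B$, the groups $\gHom(\Theta_1B,B'[n])$ and $\gHom(\Theta_2B,B'[n])$ vanish for $n\neq0$ and are naturally isomorphic for $n=0$. Then $i^*\Theta_1\cong i^*\Theta_2$.
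\end{lemma}
\begin{proof}
Each model admits quasi-isomorphisms $M\leftarrow\tau_{\le0}M\to H^0M$. They remain quasi-isomorphisms after totalization over bounded complexes. Thus $\gHom(\Theta_1\F,\G)\cong\gHom(\Theta_2\F,\G)$ naturally in $\F,\G\in\D_X$, and Yoneda's lemma applies.
\end{proof}

\section{Relative Serre Duality}

In this section $W$ is finite, $w_0$ is its longest element, and $\FT_W=\Delta_{w_0}\star\Delta_{w_0}$. For a graded $R$-bimodule $M$, let $M^*$ be the bimodule of left $R$-linear maps $M\to R$.

\begin{lemma}\label{lem:duals}
If $M$ is free of finite rank on both sides, then $M^*$ is naturally isomorphic to the bimodule of right $R$-linear maps $M\to R$.
\end{lemma}
\begin{proof}
Let $d$ be the rank of $\h$. The Koszul complex $(R\otimes R)\otimes_{R\otimes1}M\otimes\bigwedge\h^*$ is a free resolution of $M$ over $R\otimes R$. Its dual is, up to shift, the analogous resolution of $M^*$. Hence $\operatorname{Ext}^d_{R\otimes R}(M,R\otimes R)\cong M^*\otimes\bigwedge^d\h$. Exchanging the two copies of $R$ gives the same formula with the right dual.
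\end{proof}

\begin{proposition}\label{prop:serre}
For $\F,\G\in\D$ there are natural isomorphisms
\[\gHom(\FT_W\star\F,\G)\cong H^0\bigl(\uHom(\G,\F)^*\bigr)\cong\gHom(\F\star\FT_W,\G).\]
\end{proposition}
\begin{proof}
Take $X=\{e\}$. Then $\D_X$ is the homotopy category of finitely generated graded free $R$-modules, and $i^!=\uHom(R,-)$. The isomorphisms \eqref{eq:san} are built from a counit and a morphism $\FT_W\to R$, so they commute with $(1)$. Together with rigidity they give
\[\gHom(\FT_W\star\F,\G)\cong\gHom(i^*(\FT_W\star\F\star\G^\vee),R)\cong\gHom(i^!(\F\star\G^\vee),R).\]
Here $i^!(\F\star\G^\vee)$ is $\uHom(\G,\F)$ with its left action. This proves the first isomorphism. The mirror argument computes $\gHom(\F\star\FT_W,\G)$ from the right dual, and Lemma \ref{lem:duals} finishes the proof.
\end{proof}

\begin{remark}
By Yoneda's lemma, $\FT_W\star-\cong-\star\FT_W$. This is the natural commutation asked for in \cite[Conjecture 1.2]{San}.
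\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By (H2), $\Delta_{w_0}\star\nabla_u\cong\Delta_{w_0u}$. The set $w_0(W\setminus X)$ is closed, so (H4) gives
\[\FT_W\star\ker i^!=\Delta_{w_0}\star\langle\Delta_{w_0u}:u\notin X\rangle=\Delta_{w_0}\star\langle\nabla_{w_0u}:u\notin X\rangle=\ker i^*.\]
Thus $\FT_W$ induces an equivalence $\D/\ker i^!\to\D/\ker i^*$. The functor $i_*$ identifies both quotients with $\D_X$, and this equivalence becomes $\FT_X$. Now apply Lemma \ref{lem:ker}.
\end{proof}

\begin{lemma}\label{lem:extend}
If $\Psi$ is an autoequivalence of $\D$ with $\Psi i_*\cong i_*\FT_X$, then $\Psi^{-1}(\FT_W\star-)$ is a relative Serre functor for $X$.
\end{lemma}
\begin{proof}
Passing to left adjoints gives $i^*\Psi^{-1}\cong\FT_X^{-1}i^*$. Combine this with Theorem \ref{thm:A}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $\A_I,\A_J\subseteq\A$ be the Bott--Samelson categories of $W_I,W_J$. Lengths add in products from $W_I\times W_J$. So $\D_X$ is generated by the additive category $\B$ of sums of objects $B_1\star B_2$, with $B_1\in\A_I$ and $B_2\in\A_J$. In particular, $\Psi=\FT_{W_I}\star-\star\FT_{W_J}$ preserves $\D_X$.

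We claim that $\star$ induces an isomorphism
\begin{equation}\label{eq:tensor}
\gHom(B_1,B_1')\otimes_R\gHom(B_2,B_2')\to\gHom(B_1\star B_2,B_1'\star B_2').
\end{equation}
Put $C_1=B_1'^\vee\star B_1$ and $C_2=B_2'\star B_2^\vee$. Rigidity turns \eqref{eq:tensor} into the composition map
\[\gHom(C_1,R)\otimes_R\gHom(R,C_2)\to\gHom(C_1,C_2).\]
Since $W_I\cap W_J=\{e\}$, the double leaves from $C_1$ to $C_2$ are exactly the composites of a light leaf $C_1\to R$ with a dual light leaf $R\to C_2$. This proves the claim.

Set $M_j=\gHom(B_j',B_j)$. By \eqref{eq:tensor},
\[\uHom(\Psi(B_1\star B_2),B_1'\star B_2')\cong\uHom(\FT_{W_I}\star B_1,B_1')\otimes_R\uHom(B_2\star\FT_{W_J},B_2').\]
By Proposition \ref{prop:serre} for $W_I$ and $W_J$, the factors have cohomology $M_1^*$ and $M_2^*$, in degree $0$. All modules involved are free on both sides. So the cohomology of the product lies in degree $0$, where it is
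\[M_1^*\otimes_RM_2^*\cong(M_1\otimes_RM_2)^*\cong\gHom(B_1'\star B_2',B_1\star B_2)^*.\]
The first map sends $\varphi\otimes\psi$ to $m_1\otimes m_2\mapsto\varphi(m_1\psi(m_2))$. These isomorphisms are natural for morphisms $f_1\star f_2$, and hence on all of $\B$ by \eqref{eq:tensor}.

Proposition \ref{prop:serre} for $W$ gives the same answer with $\FT_W\star-$ in place of $\Psi$. By Lemma \ref{lem:lift}, $\Psi$ restricts to $\FT_X$. We conclude by Lemma \ref{lem:extend}.
\end{proof}

\section{Obstructions from the Bruhat Graph}

We allow $W$ to be infinite again. Throughout, $X$ is closed and nonempty, $1_X$ is its indicator function, and $T$ is the set of reflections. Write $x\to y$ if $y\in xT$ and $x<y$. Let $U$ be the matrix with $U_{xy}=1$ if $x\to y$ and $U_{xy}=0$ otherwise. Then $A=U+U^\top$ is the adjacency matrix of the Bruhat graph. Each column of $U$ has finite support.

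\subsection{The Euler Form}

The Grothendieck ring of $\D$ is the Hecke algebra $H$ over $\Z[v^{\pm1}]$, where $v=[R(1)]$. It has bases $\delta_x=[\Delta_x]$ and $\bar\delta_x=[\nabla_x]$, exchanged by the bar involution. With $z=v^{-1}-v$, we have $\bar\delta_s=\delta_s^{-1}=\delta_s-z$.

Let $\chi(\F,\G)$ be the alternating sum of the graded ranks of the terms of $\uHom(\F,\G)$. Equivalently, it is
\[\sum_{j,n}(-1)^n\operatorname{rank}_\k\Hom(\F,\G(j)[n])\,v^{-j}\]
divided by the same series for $\F=\G=R$. Hence every autoequivalence preserves $\chi$. The form is antilinear in its first variable, and $\chi(\delta_x,\bar\delta_y)$ is the identity matrix.

We expand at $v=1$, extending scalars to $\Q[[z]]$. The involution of the scalars becomes $z\mapsto-z$. Define a third basis by
\[\e_y=\delta_y-\frac z2\sum_{x\to y}\delta_x.\]

\begin{lemma}\label{lem:gram}
\begin{enumerate}
\item We have $\bar\delta_y\equiv\e_y-\frac z2\sum_{x\to y}\e_x\pmod{z^2}$.
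\item The map $x\mapsto\e_x$ identifies the group algebra of $W$ over $\Q[z]/(z^2)$ with $H/z^2H$.
\item The matrix of $\chi$ in the basis $(\e_x)$ is $1+\frac z2A+\frac{z^2}4U^\top U$ modulo $z^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_1\cdots s_k$ be a reduced word for $y$, and let $c\in\Q$. The strong exchange condition gives
\[(\delta_{s_1}-cz)\cdots(\delta_{s_k}-cz)\equiv\delta_y-cz\sum_{x\to y}\delta_x\pmod{z^2}.\]
The case $c=1$ proves (1). The case $c=\frac12$ proves (2), since $\e_s^2\equiv1$.

Put $G_{xy}=\chi(\delta_x,\delta_y)$, so that $\delta_y=\sum_xG_{xy}\bar\delta_x$. Then $G\equiv1+zU\pmod{z^2}$, and the bar involution gives $G(z)G(-z)=1$. Hence $G\equiv1+zU+\frac{z^2}2U^2\pmod{z^3}$. The matrix in (3) is $(1+\frac z2U^\top)G(1-\frac z2U)$.
\end{proof}

\begin{lemma}\label{lem:columns}
Let $\Phi$ be an autoequivalence or a two-sided convolution with $i^*\Phi\cong i^!$. Let $P$ be the operator on $H$ induced by its right adjoint. Then, for $x\in X$,
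\[P\e_x\equiv\e_x-z\sum_{u\notin X}A_{ux}\e_u\pmod{z^2}.\]
If moreover $P\equiv P_0(1+zN)$ in the basis $(\e_x)$, with $P_0$ invertible and commuting with $A$, then
\begin{equation}\label{eq:values}
1+N_{xt,x}=1_X(xt)\qquad(x\in X,\ t\in T).
\end{equation}
\end{lemma}
\begin{proof}
By adjunction, $\chi(h,P\e_x)=\chi(i^!h,\e_x)$. Hence $\chi(\e_y,P\e_x-\e_x)=0$ for $y\in X$, and $\chi(\bar\delta_u,P\e_x)=0$ for $u\notin X$. The constant terms give $P\e_x\equiv\e_x\pmod z$. Since $X$ is closed, $U_{xu}=A_{ux}$ for $u\notin X$. So $\chi(\bar\delta_u,\e_x)\equiv zA_{ux}\pmod{z^2}$ by Lemma \ref{lem:gram}, and the linear terms give the first formula.

The matrix $P_0$ fixes $\e_y$ for $y\in X$, and therefore fixes the column $A\e_x$. Thus it fixes $\sum_{u\notin X}A_{ux}\e_u$, which must equal $-N\e_x$. This is \eqref{eq:values}.
\end{proof}

\subsection{Convolution Functors}

\begin{lemma}\label{lem:comb}
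Assume that $W$ is finite. Suppose that there are $\alpha,\beta:T\to\Q$ with
\[1_X(xt)=\alpha(xtx^{-1})+\beta(t)\qquad(x\in X,\ t\in T).\]
Then $X=W_IW_J$ for disjoint $I,J\subseteq S$.
\end{lemma}
\begin{proof}
If $xy\in X$ and $r\in T$, then $1_X(xry)=\alpha(xrx^{-1})+\beta(y^{-1}ry)$. Therefore
\begin{equation}\label{eq:par}
1_X(xry)+1_X(r)=1_X(xr)+1_X(ry)\qquad\text{whenever }x,y,xy\in X.
\end{equation}
Suppose that a minimal element of $W\setminus X$ has length at least $3$. Write it as a reduced product $xry$ with $r\in S$ and $x,y\ne e$. Then \eqref{eq:par} reads $0+1=1+1$. So all minimal elements of $W\setminus X$ have length at most $2$.

Let $S'=S\cap X$. For distinct $s,t\in S'$, taking $x=y=s$ and $r=t$ in \eqref{eq:par} shows that $st$ or $ts$ lies in $X$. If $st\notin X$, then $s$ and $t$ do not commute, and we orient their edge in the Coxeter graph from $t$ to $s$. Thus
\begin{equation}\label{eq:X}
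X=\{w\in W_{S'}: st\not\le w\text{ for every arrow from $t$ to $s$}\}.
\end{equation}
Call the components of $S'$ for the unoriented edges \emph{blocks}. The Coxeter graph is a forest, so no arrow has both ends in one block. Hence $W_K\subseteq X$ for every block $K$.

Suppose that a block $K$ has an arrow from $a$ to $s\in K$ and an arrow from $s'\in K$ to $b$. As the graph is a forest, $a$ and $b$ are distinct and commute, so $ba\in X$. Let $s=s_1,\dots,s_k=s'$ be the path in $K$, and put $r=s_1\cdots s_k\cdots s_1\in X$. Then $ra\ge sa$ and $br\ge bs'$ lie outside $X$. This contradicts \eqref{eq:par} for $x=b$, $y=a$.

Let $I$ be the union of the blocks with no incoming arrow, and let $J=S'\setminus I$. The arrows are then exactly the edges between $I$ and $J$, and they point towards $J$. By \eqref{eq:X}, an element of $W_{S'}$ lies in $X$ exactly when, in a reduced word for it, each letter from $J$ commutes with all later letters from $I$. So $X=W_IW_J$.
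\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
The right adjoint of $\K\star-\star\K'$ acts by $Ph=\tau h\tau'$, where $\tau=[\K^\vee]$ and $\tau'=[\K'^\vee]$. Work modulo $z^2$ in the group algebra, using Lemma \ref{lem:gram}(2). By Lemma \ref{lem:columns} with $x=e$, the constant terms satisfy $\tau_0\tau_0'=1$, so they are units. Write $\tau=\tau_0(1+za)$ and $\tau'=(1+zb)\tau_0'$ with $a,b\in\Q[W]$. Then $P_0h=\tau_0h\tau_0'$ and $Nh=ah+hb$.

The operator $A$ is multiplication by the central element $\sum_{t\in T}t$, so it commutes with $P_0$. The entry $N_{xt,x}$ is the coefficient of $xtx^{-1}$ in $a$ plus that of $t$ in $b$. By \eqref{eq:values}, Lemma \ref{lem:comb} applies.
\end{proof}

\subsection{Arbitrary Autoequivalences}

For the rest of the paper we impose the hypotheses of Theorem \ref{thm:B}. Reflection faithfulness means that every element outside $T\cup\{e\}$ has a fixed space of codimension at least $2$ in $\h$.

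\begin{proposition}\label{prop:N}
If $X$ has a relative Serre functor, then there is a symmetric rational matrix $N$, with finitely supported columns, which commutes with $A$ and satisfies \eqref{eq:values}. Moreover, $N_{yx}=0$ unless $y\in\{x\}\cup xT$.
\end{proposition}
\begin{proof}
Let $P$ be the matrix of $\Phi^{-1}$ in the basis $(\e_x)$. Its columns have finite support. Since $P$ preserves $\chi$, its constant term $P_0$ is an invertible integer matrix with $P_0^\top P_0=1$. So $P_0\e_x=\pm\e_{\pi(x)}$ for a permutation $\pi$. Write $P=P_0(1+zN+z^2N_2+\cdots)$. By Lemma \ref{lem:gram}(3), invariance of $\chi$ reads
\[(1-zN^\top+z^2N_2^\top)\Bigl(1+\frac z2P_0^\top AP_0+z^2C'\Bigr)(1+zN+z^2N_2)\equiv1+\frac z2A+z^2C\]
modulo $z^3$, with $C,C'$ symmetric. The symmetric and antisymmetric parts of the coefficient of $z$ give $P_0^\top AP_0=A$ and $N=N^\top$. The antisymmetric part of the coefficient of $z^2$ then gives $AN=NA$. Lemma \ref{lem:columns} gives \eqref{eq:values}.

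It remains to bound the support of $N$. Let $E=\Phi^{-1}\Delta_x$. The finitely generated right $R$-module $\gHom(E,E)$ has the Hilbert series of $R$. It is therefore faithful, so $f\mapsto\id_E\cdot f$ is injective, and hence bijective. Thus there is a linear map $\gamma:\h^*\to\h^*$ with $f\cdot\id_E=\id_E\cdot\gamma(f)$.

By (H3), the image of $\gamma-y^{-1}$ annihilates the right module $\gHom(E,\nabla_y[n])$. So $\chi(E,\nabla_y)$ vanishes at $z=0$ to order at least the rank of $\gamma-y^{-1}$. The same holds for its conjugate, the coefficient of $\delta_y$ in $[E]$. Taking $y=\pi(x)$ shows that $\gamma=\pi(x)^{-1}$. By reflection faithfulness, the coefficient is divisible by $z^2$ unless $y\in\{\pi(x)\}\cup\pi(x)T$.

In the basis $(\delta_x)$, the linear term of $\Phi^{-1}$ is $P_0N+\frac12(P_0U-UP_0)$. Since $\pi$ is an automorphism of the undirected Bruhat graph, the claim follows.
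\end{proof}

\begin{lemma}\label{lem:infinite}
If $X$ has a relative Serre functor and $W_c$ is infinite, then $XW_c=X$.
\end{lemma}
\begin{proof}
We use the real root system of $W_c$ and its invariant form. It is infinite, and no root is orthogonal to every simple root. So some simple root $\alpha_u$ pairs nontrivially with infinitely many roots $\beta$. If $s$ is adjacent to $u$, then $(u\beta,\alpha_s)\neq(\beta,\alpha_s)$ for these $\beta$, so $\alpha_s$ has the same property. By connectedness every simple root has it.

Fix a simple reflection $s\in W_c$. Replacing $\beta$ by $s\beta$ when necessary, we find infinitely many positive roots $\beta$ with $(\beta,\alpha_s)>0$. Their reflections $t$ send $\alpha_s$ to distinct negative roots.

Let $x\in X$ with $xs>x$. For all but finitely many of these $t$, we have $xt>x$ and $xt(\alpha_s)<0$, that is, $xts<xt$. Also $xt\in X$ for all but finitely many $t$, by \eqref{eq:values} and the finiteness of the columns of $N$. For such $t$, the lifting property of the Bruhat order gives $xs\le xt$. Hence $xs\in X$.
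\end{proof}

Put $n_t(x)=1+N_{xt,x}$, and let $W$ act on functions by right translation. Since $N$ is symmetric,
\begin{equation}\label{eq:sym}
n_t\text{ is invariant under }t.
\end{equation}
Let $W'$ be a rank two parabolic subgroup (not necessarily standard) of a finite factor $W_c$, or a subgroup generated by simple reflections from two different factors. We claim that
\begin{equation}\label{eq:magic}
\sum_{t\in T\cap W'}n_t\text{ is invariant under }W'.
\end{equation}
Let $g\in W'$ be a nontrivial rotation. In any factorization of $g$ into two reflections, both factors lie in $W'$. So the common neighbours of $x$ and $xg$ are the $xt$ with $t\in T\cap W'$. The $(xg,x)$ entry of $AN=NA$ now says that the sum in \eqref{eq:magic} is invariant under $g$. Its values on the even and odd halves of $xW'$ agree, as one sees by adding the weights of all edges in $xW'$.

\begin{lemma}\label{lem:rigid}
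Let $W$ be finite and irreducible of rank at least $3$. If functions $n_t:W\to\Q$ satisfy \eqref{eq:sym} and \eqref{eq:magic}, then $n_t(x)=\alpha(xtx^{-1})+\beta(t)$ for some $\alpha,\beta:T\to\Q$.
\end{lemma}
\begin{proof}
We first show that $n_t$ is invariant under every reflection $t'\neq t$ commuting with $t$. If the subgroup generated by $t$ and $t'$ is parabolic, then $n_t+n_{t'}$ and $n_{t'}$ are invariant under $t'$, and we are done.

Otherwise their parabolic closure has type $B_2$ and lies in a parabolic subgroup of type $B_3$. Denote the sign changes of the latter by $a_1,a_2,a_3$, and the reflections in $e_i\pm e_j$ by $b_{ij}^\pm$. For $\{i,j,k\}=\{1,2,3\}$, each pair $a_k,b_{ij}^\pm$ generates a parabolic subgroup. So $n_{a_k}$ is invariant under $a_k$ and $a_ia_j=b_{ij}^+b_{ij}^-$, and $n_{b_{ij}^\pm}$ is invariant under $a_k$.

Decompose functions under the group generated by the $a_i$, with dual basis of characters $\theta_1,\theta_2,\theta_3$. The only possible nontrivial character is $\theta_2\theta_3$ in $n_{a_1}$, and $\theta_1\theta_3$ in $n_{a_2}$. Neither occurs in $n_{b_{12}^\pm}$. By \eqref{eq:magic}, neither occurs in
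\[n_{a_1}+n_{a_2}+n_{b_{12}^+}+n_{b_{12}^-}.\]
Hence $n_{a_1}$ and $n_{a_2}$ are invariant under all sign changes. Then $n_{b_{12}^+}+n_{b_{12}^-}$ is invariant under $b_{12}^+b_{12}^-$. Now decompose under the group generated by $b_{12}^\pm$. By \eqref{eq:sym}, each of the two summands has one possible nontrivial character. These characters are distinct and are nontrivial on $b_{12}^+b_{12}^-$, so neither occurs. This proves the invariance.

The stabilizer of a root is generated by reflections. So $n_t$ is invariant under the whole centralizer of $t$, and we may write $n_t(x)=\kappa(xtx^{-1},t)$.

Let $O\subseteq T$ be a conjugacy class containing simple reflections $s,s'$ with $m_{ss'}=3$. Make $O$ into a graph whose edges are the conjugates of $\{s,s'\}$. Every simple reflection commutes with $s$ or with $s'$, so it preserves their component. Thus the graph is connected. If $\{t,t'\}$ is an edge, then $n_t+n_{t'}$ is invariant under $tt't$, by \eqref{eq:sym} and \eqref{eq:magic}. Conjugation by $tt't$ exchanges $t$ and $t'$. Hence, for any two edges $\{r,r'\}$ and $\{t,t'\}$,
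\begin{equation}\label{eq:mixed}
\kappa(r,t)+\kappa(r',t')=\kappa(r',t)+\kappa(r,t').
\end{equation}
By connectedness, $\kappa(r,t)=\alpha(r)+\beta(t)$ on $O\times O$.

The only class not covered is that of the sign changes in type $B$. Functions of the form $\alpha(xtx^{-1})+\beta(t)$ satisfy \eqref{eq:sym} and \eqref{eq:magic}. After subtracting one, we may assume that $n_t=0$ on the other class. Then \eqref{eq:magic} for subgroups of type $B_2$ gives \eqref{eq:mixed} for all pairs of sign changes, and we conclude as before.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:B}]
By \eqref{eq:values} and \eqref{eq:magic}, the Bruhat graph on $X\cap xW'$ is regular for every $x$ and every $W'$ as above.

Put $X_c=X\cap W_c$, so that $X\subseteq\prod_cX_c$. A minimal element $y$ of the difference would have right descents $s,t$ in two different factors. Then $X\cap yW_{\{s,t\}}$ would be a path with three vertices, which is not regular. So $X=\prod_cX_c$.

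Lemma \ref{lem:infinite} handles infinite factors. Lemmas \ref{lem:rigid} and \ref{lem:comb} handle finite factors of rank at least $3$. Rank one is trivial. For a finite dihedral factor the Bruhat graph is complete bipartite. A closed subset with two maximal elements has odd size and contains both parities, so it is not regular. Hence $X_c$ has a maximum.
\end{proof}

\section{Dihedral Groups}

Until the last subsection, $W$ has type $I_2(m)$ with $3\le m<\infty$, and $\h$ is spanned by the two coroots. Let $X=\{x\le w\}$, where $r=\ell(w)$ satisfies $1\le r<m$.

\begin{proposition}\label{prop:dihedral}
There is a standard autoequivalence $\Psi$ of $\D$ with $\Psi i_*\cong i_*\FT_X$.
\end{proposition}

We construct $\Psi$ by changing the order on $W$ in $2r$ steps, after which it returns to the Bruhat order.

\subsection{Planes on a Quadric}

The group $W$ preserves a nondegenerate quadratic form $q$ on $\h$. The form $q(\lambda)-q(\mu)$ on $\h\times\h$ is split. So the coordinate ring $\Gamma$ of its zero locus is the subring of $\k[\xi_0,\xi_1,\eta_0,\eta_1]$ generated by the products $\xi_i\eta_j$.

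The graph of $x\in W$ is a plane on this cone, and the parity of $\ell(x)$ determines its ruling. It is cut out by a linear form $l_x$, in the $\xi_i$ for even $x$ and in the $\eta_j$ for odd $x$. These forms are pairwise non-proportional. For $V\subseteq W$, put
\[f_V=\prod_{x\in V}l_x,\qquad I_V=\Gamma\cap(f_V),\qquad\cO_V=\Gamma/I_V.\]
If $V$ has equally many even and odd elements, then $I_V=f_V\Gamma$, and $I_{V\cup\{x\}}=f_VI_{\{x\}}$ for $x\notin V$. Also $I_{\{x\}}=(l_xl_y,l_xl_{y'})$ for any distinct $y,y'$ of parity opposite to $x$. Since these ideals are radical, multiplication gives
\begin{equation}\label{eq:hom}
\gHom_\Gamma(\cO_V,\cO_{V'})=I_{V'\setminus V}/I_{V'}.
\end{equation}
By \cite[\S4]{Soe}, the indecomposable Soergel bimodules are the grading shifts of the modules $\cO_{\{y\le x\}}$. We identify $\D$ with the homotopy category of Soergel bimodules. Grading shifts are omitted from the exact sequences below.

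\subsection{Mutations}

A \emph{ladder} is a listing $L=(d_0,c_1,d_1,c_2,\dots,d_{m-1},c_m)$ of $W$ in which $d_{k-1},c_k$ have opposite parities and $c_k,d_k$ have the same parity. Put $Y_{-1}=Y_0=\varnothing$, $Z_0=\{d_0\}$, and
\[Y_k=Y_{k-1}\cup\{d_{k-1},c_k\}\quad(1\le k\le m),\qquad Z_k=Y_{k-1}\cup\{d_{k-1},d_k\}\quad(1\le k<m).\]
Let $\A(L)$ be the category of finite sums of grading shifts of the $\cO_{Y_k}$ and $\cO_{Z_k}$. Exchanging $c_k$ and $d_k$ only exchanges $Y_k$ and $Z_k$, so it does not change $\A(L)$. If $L$ lists $W$ by length, then $K^b\A(L)=\D$.

The \emph{flip} of $L$ is the ladder $L'=(c_1,d_0,c_2,d_1,\dots,c_m,d_{m-1})$. It has the same sets $Y_k$, while $Z_0'=\{c_1\}$ and $Z_k'=Y_{k-1}\cup\{c_k,c_{k+1}\}$. For $0\le k<m$ there is an exact sequence
\begin{equation}\label{eq:mesh}
0\to\cO_{Z_k'}\to\cO_{Y_{k+1}}\oplus\cO_{Y_{k-1}}\to\cO_{Z_k}\to0.
\end{equation}
For $k=0$, the second map is the projection. Its kernel $I_{\{d_0\}}/I_{Y_1}$ is cyclic with annihilator $I_{\{c_1\}}$. For $k\ge1$, put $f=f_{Y_{k-1}}$, $p=l_{d_{k-1}}l_{d_k}$ and $p'=l_{c_k}l_{c_{k+1}}$. The sequence is
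\[0\to\Gamma/(fp')\xrightarrow{(p,-1)}\Gamma/(fpp')\oplus\Gamma/(f)\xrightarrow{(1,\,p)}\Gamma/(fp)\to0,\]
which is exact because $\Gamma$ is a domain.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item Every map $\cO_{Y_j}\to\cO_{Z_k}$ lifts to the middle term of \eqref{eq:mesh}.
\item Every map from $\cO_{Z_k'}$ to some $\cO_{Y_j}$ or $\cO_{\{d_j\}}$ extends to the middle term.
\end{enumerate}
\end{lemma}
\begin{proof}
We check generators of \eqref{eq:hom}. Suppose first that $k\ge1$.

In (1), for $j>k$ the generator is the projection, which lifts to $\cO_{Y_{k+1}}$. For $j<k$ it is $pf_{Y_{k-1}\setminus Y_j}$, which lifts to $\cO_{Y_{k-1}}$. For $j=k$ the generators are $l_{d_k}l_{c_{k+1}}$ and $p$. They lift to the first and second summand respectively.

In (2), consider the target $\cO_{Y_j}$. For $j>k$ the generator is $pf_{Y_j\setminus Y_{k+1}}$, which extends to $\cO_{Y_{k+1}}$. For $j<k$ it is the projection, which extends to $\cO_{Y_{k-1}}$. For $j=k$ the generators are $p$ and $l_{d_{k-1}}l_{c_k}$. They extend to the first and second summand respectively. A nonzero map to $\cO_{\{d_j\}}$ exists only if $d_j\in Y_{k-1}$, and then it factors through $\cO_{Y_{k-1}}$.

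For $k=0$, the generator in (1) is again a projection. Part (2) follows from $I_{Y_j\setminus\{c_1\}}=f_{Y_j\setminus Y_1}I_{\{d_0\}}$ and $d_j\ne c_1$.
\end{proof}

We use the following form of derived Morita theory over a field \cite{Ric,Kel}. Suppose that an algebra is identified with the endomorphism algebra of a generating perfect complex which has no morphisms to its nonzero cohomological shifts. Then the identification is induced by a standard equivalence, and the construction respects an internal grading. A standard equivalence intertwines the actions of the centres of the two algebras through an isomorphism between them.

\begin{lemma}\label{lem:mutation}
There is a $\Gamma$-linear standard equivalence $\mu:K^b\A(L')\to K^b\A(L)$ which fixes each $\cO_{Y_k}$ and sends $\cO_{Z_k'}$ to the complex $[\cO_{Y_{k+1}}\oplus\cO_{Y_{k-1}}\to\cO_{Z_k}]$ in degrees $0,1$. On $\A(L')$ we have $H^0\circ\mu\cong\id$.
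\end{lemma}
\begin{proof}
Take two of the proposed images, $[F\to G]$ and $[F'\to G']$, where $G$ or $G'$ may be zero. Let $M,M'$ be the kernels of their differentials. Morphisms of degree $1$ vanish by Lemma \ref{lem:split}(1). Those of degree $-1$ vanish because $F\to G$ is onto.

By Lemma \ref{lem:split}(2), every map $M\to M'$ comes from a chain map. If a chain map is zero on $M$, then its component $F\to F'$ factors through $G$, and this gives a null-homotopy. So $H^0$ identifies morphisms of degree $0$ with $\gHom_\Gamma(M,M')$, and it does so $\Gamma$-linearly. The images clearly generate $K^b\A(L)$, so derived Morita theory applies.
\end{proof}

\subsection{A Helix}

Let $L_0$ list $W$ by length, with $c_r=w$. Label $X$ by $\Z/2r\Z$, putting $x_k=c_k$ for $1\le k\le r$ and $x_{-k}=d_k$ for $0\le k<r$. For $j\in\Z$, let $L_j$ be the ladder whose first $2r$ entries are $d_k=x_{j-k}$ and $c_k=x_{j+k}$. Its other entries are those of $L_0$ if $j$ is even, and those of $L_0'$ if $j$ is odd.

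The ladders $L_j'$ and $L_{j+1}$ differ by exchanging $c_k$ and $d_k$ for $1\le k<r$. Lemma \ref{lem:mutation} therefore gives equivalences $\mu_j:K^b\A(L_{j+1})\to K^b\A(L_j)$, which we choose periodically in $j$. Since $L_{2r}=L_0$, the composite
\[\Psi=\mu_0\circ\mu_1\circ\dots\circ\mu_{2r-1}\]
is a $\Gamma$-linear standard autoequivalence of $\D$.

Let $\A_j\subseteq\A(L_j)$ be generated by those $\cO_V$ with $V\subseteq X$. Write $[a,b]$ for $\{x_a,\dots,x_b\}$. The sets $V$ in question are
\[[j,j]\qquad\text{and}\qquad[j-k+1,j+k],\quad[j-k,j+k-1]\quad(1\le k\le r).\]
The sequences \eqref{eq:mesh} with $k<r$ show that $\mu_j$ restricts to an equivalence $K^b\A_{j+1}\to K^b\A_j$. We use these to identify every $K^b\A_j$ with $K^b\A_0=\D_X$.

Let $E_j\in\D_X$ correspond to $\cO_{\{x_j\}}\in\A_j$, and put $\T[a,b]=\langle E_a,\dots,E_b\rangle$. The functor $\Psi$ preserves $\D_X$, and $\Psi E_j\cong E_{j+2r}$.

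\begin{lemma}\label{lem:gen}
If $0\le b-a<2r$ and $|a+b-2j|\le1$, then $\T[a,b]$ is generated by the objects $\cO_V\in\A_j$ with $V\subseteq[a,b]$. In particular, any $2r$ consecutive $E_j$ generate $\D_X$.
\end{lemma}
\begin{proof}
We use induction on $b-a$, the case $a=b$ being trivial. If $a+b=2j$, each of these sets $V$ lies in $[a,b-1]$ or in $[a+1,b]$, and we are done.

Suppose that $a+b=2j+1$. By \eqref{eq:mesh}, the objects in question for $\A_j$ and for $\A_{j+1}$ generate the same subcategory $\T$. By induction, $\T$ contains $\T[a,b-1]$ and $\T[a+1,b]$. Also by induction, it is generated by $\T[a,b-1]$ and $\cO_{[a,b]}$. In the sequence \eqref{eq:mesh} for $L_j$ with $Y_{k+1}=[a,b]$, each of the other three modules lies in $\T[a,b-1]$ or $\T[a+1,b]$. So $\cO_{[a,b]}\in\T[a,b]$, and $\T=\T[a,b]$.
\end{proof}

\begin{lemma}\label{lem:helix}
If $0<k-j<2r$, then $\gHom(E_k,E_j[n])=0$ for all $n$.
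\end{lemma}
\begin{proof}
We claim that for $0\le a\le r$ and $M\in\A_{j+a}$, the group $\gHom(M,E_j[n])$ vanishes if $n\ne0$, and is naturally $\gHom_\Gamma(M,\cO_{\{x_j\}})$ if $n=0$.

This is clear for $a=0$. For $a<r$, the element $x_j$ is the entry $d_a$ of $L_{j+a}$. By Lemma \ref{lem:split}(2), the functor $\gHom_\Gamma(-,\cO_{\{x_j\}})$ is exact on the sequences \eqref{eq:mesh} for that ladder. So the claim passes from $a$ to $a+1$ by Lemma \ref{lem:mutation}.

For $a=r$, it follows that $\gHom(\cO_V,E_j[n])=0$ whenever $x_j\notin V$. By Lemma \ref{lem:gen}, these objects of $\A_{j+r}$ generate $\T[j+1,j+2r-1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dihedral}]
Let $\Theta=\FT_X^{-1}\circ\Psi|_{\D_X}$. By (H3), the two actions of $R$ on $\FT_W$ agree. So $\FT_X$ is $\Gamma$-linear, and hence so is $\Theta$.

By Lemmas \ref{lem:gen} and \ref{lem:helix}, the right and left orthogonals of $\T[j+1,j+2r-1]$ in $\D_X$ are $\langle E_j\rangle$ and $\langle E_{j+2r}\rangle$. By Proposition \ref{prop:serre}, $\FT_X$ maps the first onto the second. Thus $\Theta$ preserves every $\langle E_j\rangle$.

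By Lemma \ref{lem:gen} with $j=0$, the functor $\Theta$ preserves $\D_{\{y\le x\}}$ and $\D_{\{y<x\}}$ for each $x\in X$. It therefore preserves the two orthogonals $\langle\Delta_x\rangle$ and $\langle\nabla_x\rangle$ of the latter in the former. Each is equivalent to the homotopy category of finitely generated graded free $R$-modules. There, a minimal complex with the same self-extensions as $R$ has total rank one, as one sees by tensoring its endomorphism complex with $\k$. With (H3), this gives
\[\Theta\Delta_x\cong\Delta_x(a_x)[b_x],\qquad\Theta\nabla_x\cong\nabla_x(a_x)[b_x].\]
For $x\to y$ we have $\chi(\delta_x,\delta_y)\ne0$. So the bigraded space $\bigoplus_n\gHom(\Delta_x,\Delta_y[n])$ is nonzero. It is bounded in $n$ and bounded below in the internal degree, so no nontrivial shift preserves it. Hence $(a_x,b_x)$ is independent of $x$. After shifting $\Psi$, we may assume that it is $(0,0)$.

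The Bott--Samelson bimodule $B$ of a reduced word for $x\in X$ is an iterated extension of objects $\Delta_y(n)$ with $y\le x$. This follows by induction from the triangle $\Delta_s\to B_s\to R(1)$ and the isomorphism $\Delta_s\star B_s\cong B_s(-1)$. Dually, $B$ is an iterated extension of objects $\nabla_y(n)$. Both statements then hold for $\Theta B$. By (H2), $\Theta B$ is isomorphic to a complex in degrees $\ge0$ and to one in degrees $\le0$. Its minimal complex is thus a Soergel bimodule. Since $\Theta$ acts trivially on the Grothendieck group, $\Theta\cO_V\cong\cO_V$ for every generator $\cO_V$ of $\A_0$.

By \eqref{eq:hom}, the projection $p_V:\cO_X\to\cO_V$ spans the maps of degree zero. Rescale the isomorphisms $\Theta\cO_V\cong\cO_V$ so that $\Theta$ fixes every $p_V$. Any homogeneous $\varphi:\cO_V\to\cO_{V'}$ satisfies $\varphi p_V=g\,p_{V'}$ for some $g\in\Gamma$. By $\Gamma$-linearity, $\Theta(\varphi)p_V=\varphi p_V$, so $\Theta(\varphi)=\varphi$. Hence $\Psi\cong\FT_X$ on $\A_0$. Proposition \ref{prop:serre} and Lemma \ref{lem:lift} now give $\Psi\cong\FT_X$ on $\D_X$.
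\end{proof}

\subsection{Products}

We return to the general $W$ of Theorem \ref{thm:B}.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:B}]
For a finite factor $W_c$, let $\h_c$ be the span of its coroots. Let $\h'$ be the subspace fixed by all finite factors. In characteristic zero, $\h=\h'\oplus\bigoplus_c\h_c$, and $\h'$ is a realization of the product $W_\infty$ of the infinite factors. Bott--Samelson bimodules and their morphism spaces are tensor products over $\k$ of those for $(\h',W_\infty)$ and for the $(\h_c,W_c)$.

For each finite factor, $X_c$ has a standard relative Serre functor $\Phi_c$. This follows from Theorem \ref{thm:A}(2), or from Proposition \ref{prop:dihedral} and Lemma \ref{lem:extend}. Let $\Phi$ be the external tensor product of the $\Phi_c$ with the identity functor for $W_\infty$. It is a standard autoequivalence of $\D$.

If $u\notin X$, then $u_c\notin X_c$ for some finite factor. So $\Phi_c\nabla_{u_c}\in\langle\Delta_y:y\in W_c\setminus X_c\rangle$, and hence $\Phi\nabla_u\in\ker i^*$. For Bott--Samelson bimodules $B,B'$ of reduced words in $X$, the K\"unneth formula gives natural isomorphisms $\gHom(\Phi B,B'[n])\cong\gHom(B,B'[n])$. Thus $i^*\Phi i_*\cong\id$ by Lemma \ref{lem:lift}, and $i^*\Phi\cong i^!$ by Lemma \ref{lem:ker}.
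\end{proof}

\end{document}
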